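\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newtheorem*{nota}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp uniqueness for the quasi-geostrophic equation]{Sharp uniqueness for the dissipative quasi-geostrophic equation in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the critical and subcritical Besov spaces $B^s_{p,q}(\R^2)$, $q<\infty$, in which mild solutions of the surface quasi-geostrophic equation with dissipation $\Lambda^\alpha$, $0<\alpha\le2$, are unique. If $s>-1/2$, or if $s=-1/2$ and $q\le2$, uniqueness holds among all bounded solutions, with no continuity in time and no smallness. In every other case each datum has infinitely many continuous solutions. The same holds for $q=\infty$ under the usual decay condition at high frequencies. For $4/3<\alpha<3/2$ we show that this condition cannot be dropped.
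\end{abstract}

\maketitle

\section{Introduction}

We study the surface quasi-geostrophic equation
\begin{equation}\label{SQG}
\begin{cases}
\partial_t\theta+\Lambda^\alpha\theta+\nabla\cdot(u\theta)=0,&t>0,\ x\in\R^2,\\
u=\cR\theta:=\nabla^\perp\Lambda^{-1}\theta,&t>0,\ x\in\R^2,\\
\theta(0,x)=\theta^0(x),&x\in\R^2,
\end{cases}
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $0<\alpha\le2$. It models the temperature on the boundary of a rotating stratified fluid (see \cite{CMT}). The Besov regularity preserved by its scaling is
\[
s_p:=1-\alpha+\frac2p .
\]
We ask for which $s\ge s_p$ the datum determines the solution among all solutions with values in $B^s_{p,q}$.

We first review earlier work. Uniqueness in $C([0,T];L^{2/(\alpha-1)})$ is due to Ferreira \cite{Fe} and May and Zahrouni \cite{MZ} for $1<\alpha<2$, and to Iwabuchi and Ueda \cite{IU} for $\alpha=2$. Our starting point is the paper of Iwabuchi and Okazaki \cite{IO}. They proved uniqueness in $C([0,T];B^{s_p}_{p,\infty})$ for $s_p>-1/2$, provided that the dyadic blocks of the datum decay at high frequencies. At the end-point $s_p=-1/2$, which occurs for $3/2\le\alpha\le2$, they proved it in $C([0,T];B^{-1/2}_{p,q})$ with $q=p/(p-2)=2/(5-2\alpha)$. Okazaki \cite{Ok} has since removed the continuity in time, in critical Lebesgue and Besov classes, by an energy method. We have not been able to compare our range of exponents with that preprint, and we claim no priority for the cases of Theorem \ref{uniq} that it contains.

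Non-uniqueness of weak solutions for $\alpha<3/2$ was found by Buckmaster, Shkoller and Vicol \cite{BSV}. In the same range, Cheng, Kwon and Li \cite{CKL} constructed stationary solutions in $B^s_{\infty,\infty}(\mathbb T^2)$ for all $s<\min\{-1/3,1-\alpha\}$. Gismondi and Radu \cite{GR} constructed stationary solutions on $\mathbb T^2$ for every $\alpha$ and every $s<-1/2$, with the product defined by its Littlewood--Paley series.

For the Navier--Stokes equations, uniqueness in $C([0,T];L^3(\R^3))$ is classical \cite{FLT,Mo,LM}. Fujii \cite{Fu} classified the critical Besov spaces in which continuous mild solutions are unique. Cheskidov and Hou \cite{CH} showed that uniqueness fails in all Besov spaces of negative regularity on the torus.

We now fix the function spaces (see \cite{BCD}).

\begin{dfn}
Let $\psi\in\mathcal S(\R^2)$ be real and radial, with $\widehat\psi=1$ for $|\xi|\le3/4$ and $\widehat\psi=0$ for $|\xi|\ge4/3$. Let $S_j$ be the multiplier $\widehat\psi(2^{-j}\xi)$. Put $\Delta_0=S_0$, $\Delta_j=S_j-S_{j-1}$ for $j\ge1$, and $f_j=\Delta_jf$. The norm of $B^s_{p,q}$ is $\|\{2^{sj}\|f_j\|_{L^p}\}_{j\ge0}\|_{\ell^q}$. We set
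\[
X^s_{p,q}=B^s_{p,q}\quad(q<\infty),\qquad
X^s_{p,\infty}=\Big\{f\in B^s_{p,\infty}\ \Big|\ \lim_{j\to\infty}2^{sj}\|f_j\|_{L^p}=0\Big\}.
\]
For a weight $\varrho$ we write $\|f\|_{H^a_\varrho}=\|\varrho f\|_{H^a}$. Throughout, $\rho(x)=\langle x\rangle^{-1-\alpha/4}$, so that $\rho\in L^2$.
\end{dfn}

To include solutions that do not decay, we keep the velocity as a second unknown, as in \cite{AACK}. A real pair $U=(\theta,u)\in B^{-1}_{\infty,\infty}$ is \emph{admissible} if $\nabla u=\nabla\cR\theta$. Then $\nabla\cdot u=0$, and $u_j=\cR\theta_j$ for $j\ge1$. For admissible $U=(\theta,u)$ and $V=(\vartheta,v)$ we put
\begin{equation}\label{flux}
F(U,V)=\sum_{k,l\ge0}F(U_k,V_l),\qquad F(U_k,V_l)=\tfrac12(u_k\vartheta_l+v_l\theta_k).
\end{equation}
Thus $F(U,U)$ is the product $u\theta$, defined as in \cite{IO} by its symmetrized Littlewood--Paley series. For a vector field $G$ we write $\cD G=(\nabla\cdot G,\cR\nabla\cdot G)$.

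\begin{dfn}
A bounded, weakly measurable map $U:[0,T]\to B^{-1}_{\infty,\infty}$ with admissible values is a \emph{mild solution} with datum $U^0$ if the series for $F(U,U)$ converges absolutely in $L^1(0,T;H^{-3}_\rho)$ and
\begin{equation}\label{mild}
U(t)=e^{-t\Lambda^\alpha}U^0-\int_0^te^{-(t-\tau)\Lambda^\alpha}\cD F(U,U)(\tau)\,{\rm d}\tau\qquad(0\le t\le T).
\end{equation}
\end{dfn}

When we speak of data or solutions in $B^s_{p,q}$ with $p<\infty$, we mean that $\theta\in B^s_{p,q}$ and $u=\cR\theta$. The second component of \eqref{mild} is then $\cR$ applied to the first. For $p=\infty$ we require that $u\in B^s_{\infty,q}$ too, which is the low-frequency hypothesis of \cite{IO}. In that case the second component of \eqref{mild} fixes the additive constant in $u$.

Our results are governed by the condition
\begin{equation}\label{cond}
s>-\tfrac12,\qquad\text{or}\qquad s=-\tfrac12\ \text{ and }\ q\le2 .
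\end{equation}
Under \eqref{cond}, the convergence of \eqref{flux} is automatic (Lemma \ref{prod}).

\begin{thm}[Uniqueness]\label{uniq}
Let $T>0$, $0<\alpha\le2$, $1\le p,q\le\infty$ and $s\ge s_p$, and assume \eqref{cond}. If two mild solutions have the same datum and are bounded maps from $[0,T]$ to $X^s_{p,q}$, then they coincide.
\end{thm}

For $q<\infty$, Fatou's lemma shows that every mild solution in $L^\infty(0,T;B^s_{p,q})$ is such a map. In particular, uniqueness holds in $L^\infty(0,T;L^{2/(\alpha-1)})$ for all $1<\alpha\le2$, since $L^r\hookrightarrow B^0_{r,r}$ for $r\ge2$.

\begin{thm}[Non-uniqueness]\label{non}
Let $T>0$, $0<\alpha\le2$, and let $U^0\in B^{1-\alpha}_{\infty,\infty}$ be admissible. There are infinitely many mild solutions $U=e^{-t\Lambda^\alpha}U^0+(w,\cR w)$ with $w(0)=0$ and
\[
w,\ \cR w\in C([0,T];B^{-1/2}_{p,r})\qquad\text{for all }1\le p\le\infty,\ r>2 .
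\]
Their series \eqref{flux} converges absolutely in $H^{-3}_\rho$ at every $t>0$.
\end{thm}

The semigroup is strongly continuous on $X^s_{p,q}$. If \eqref{cond} fails, then $B^{-1/2}_{p,r}\hookrightarrow X^s_{p,q}$ for some $r>2$. The two theorems therefore give a complete classification.

\begin{cor}\label{class}
Let $0<\alpha\le2$, $1\le p,q\le\infty$ and $s\ge s_p$. Uniqueness in $C([0,T];X^s_{p,q})$, uniqueness among bounded solutions in $X^s_{p,q}$, and condition \eqref{cond} are equivalent. If \eqref{cond} fails, every datum in $X^s_{p,q}$ has infinitely many solutions in $C([0,T];X^s_{p,q})$.
\end{cor}

Thus the end-point index $2/(5-2\alpha)$ of \cite{IO} is raised to $2$, and $2$ is optimal. It is natural to ask whether $X^s_{p,\infty}$ can be replaced by $B^s_{p,\infty}$. In general it cannot.

\begin{thm}[The decay condition is needed]\label{end}
Let $T>0$ and $4/3<\alpha<3/2$. There are two distinct periodic mild solutions with the same datum, both Lipschitz from $[0,T]$ to $B^{1-\alpha}_{\infty,\infty}$. One of them is stationary and non-zero.
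\end{thm}

\begin{rem}
The solutions in Theorem \ref{non} rely on the definition of the product by a series, as do those in \cite{GR,CH}. The solutions in Theorem \ref{end} lie in $H^{-1/2}_{\rm loc}$, where the product is always defined. They attain the critical regularity, which is excluded in \cite{CKL}. We do not decide uniqueness in the full space $B^{s_p}_{p,\infty}$, $s_p>-1/2$, outside the range of Theorem \ref{end}.
\end{rem}

The proof of Theorem \ref{uniq} compares a given solution with a regular one through a localized $H^{-1/2}$ energy. Weak-strong uniqueness in this norm goes back to Marchand \cite{Ma}; see also \cite{LM,Ch} for related arguments for the Navier--Stokes equations. When $\alpha>1$, the main difficulty is that a bounded solution is not known to have finite dissipation. We prove that it does by applying Baire's theorem to the set of times near which the dissipation is infinite.

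Theorems \ref{non} and \ref{end} are proved by convex integration, with the modulated plane waves of \cite{CKL}. For Theorem \ref{non} we spread each correction over many dyadic blocks, a device familiar from \cite{BP}. For Theorem \ref{end} we let the frequencies grow only geometrically.

\begin{nota}
We write $\|f\|_r=\|f\|_{L^r}$ and $\|f\|_{(a)}=\|f\|_{H^a_\rho}$. Constants depend only on $\alpha,s,p,q$ unless stated otherwise. The \emph{spectrum} of a function is the support of its spatial Fourier transform.
\end{nota}

\section{Preliminaries}

\begin{lem}\label{weight}
\begin{enumerate}
\item Let $\varrho=\rho^{\pm1}$ and $a,b\in\R$. Then $\|f\|_{H^a_\varrho}\simeq\|\{2^{aj}\|\varrho f_j\|_2\}\|_{\ell^2}$. A Fourier multiplier $m$ whose symbol satisfies $|\partial^\gamma m|\le C_\gamma\langle\xi\rangle^{b-|\gamma|}$ maps $H^{a+b}_\varrho$ to $H^a_\varrho$. The commutators $[m,\rho]$ and $[m,\rho^2]$ map $H^{a+b-1}_\rho$ to $H^a$ and to $H^a_{1/\rho}$, respectively.
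\item Let $\varrho\in\{1,\rho,\rho^2\}$, $1\le r\le r'\le\infty$ and $j\ge0$. Then $\|\varrho f_j\|_{r'}\lesssim2^{2j(1/r-1/r')}\|\varrho f\|_r$. For $j\ge1$ we have $\|\varrho\cR f_j\|_r\lesssim\|\varrho f_j\|_r$ and
\[
\|\varrho e^{-t\Lambda^\alpha}f_j\|_r\lesssim e^{-c2^{\alpha j}t}\|\varrho f_j\|_r,\quad
\|\varrho\Lambda^\alpha f_j\|_r\lesssim2^{\alpha j}\|\varrho f_j\|_r,\quad
\|\varrho\cD G_j\|_r\lesssim2^j\|\varrho G_j\|_r .
\]
The last three bounds also hold for $j=0$ and $t\le1$, if $\varrho=1$ or $(\varrho,r)=(\rho,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the standard calculus in polynomially weighted Sobolev spaces \cite[Section 4.2]{ET}, \cite[Chapter 3]{NR}. Apart from its last sentence, (2) follows from the rapid decay of the kernels and $\rho(x)\lesssim\langle x-y\rangle^{3/2}\rho(y)$. For $j=0$, the kernels $H$ of $S_1e^{-t\Lambda^\alpha}$, $S_1\Lambda^\alpha$ and $S_1\cD$ are $O(\rho^2)$. We conclude from $|H*f|^2\le\|H\|_1\,|H|*|f|^2$ and $\rho^2*\rho^2\lesssim\rho^2$.
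\end{proof}

The next lemma expresses the cancellation used in \cite{IU,IO}. It is proved in Appendix \ref{app}.

\begin{lem}\label{prod}
Let $U,V$ be admissible and $k\le l$. Let $\varrho_1,\varrho_2\in\{1,\rho\}$, $\varrho=\varrho_1\varrho_2$, $1/r=1/r_1+1/r_2\le1$ and $r'\ge r$.
\begin{enumerate}
\item $\Delta_jF(U_k,V_l)=0$ if $j\ge l+3$, and also if $j,k\le l-3$.
\item If $l\ge3$, then $F(U_k,V_l)=\nabla\cdot M_{kl}$ with $\|\varrho M_{kl}\|_r\lesssim2^{-l}\|\varrho_1U_k\|_{r_1}\|\varrho_2V_l\|_{r_2}$. For all $k\le l$ and all $j$,
\begin{equation}\label{block}
\|\varrho\Delta_jF(U_k,V_l)\|_{r'}\lesssim2^{j-l}2^{2j(1/r-1/r')}\|\varrho_1U_k\|_{r_1}\|\varrho_2V_l\|_{r_2}.
\end{equation}
\item For $3\le p\le\infty$,
\begin{equation}\label{term}
\|F(U_k,V_l)\|_{(-3)}\lesssim
\begin{cases}
2^{-3l}\|U_k\|_\infty\|V_l\|_\infty,&k\le l-3,\\
2^{-l}\|U_k\|_p\|V_l\|_p,&k\ge l-2 .
\end{cases}
\end{equation}
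Consequently, summing over all pairs of indices,
\begin{equation}\label{conv}
\sum_{k,l\ge0}\|F(U_k,V_l)\|_{(-3)}\lesssim\|U\|_{B^{-1/2}_{p,2}}\|V\|_{B^{-1/2}_{p,2}}.
\end{equation}
\end{enumerate}
\end{lem}

The following maximum principle is that of Wang and Zhang \cite{WZ}. We add a viscous term and include a short proof, which follows an idea of Li \cite{Li}.

\begin{lem}\label{max}
Let $0<\alpha\le1$, $\nu\ge0$ and $j\ge1$. Let $f$ and $v$ be smooth and bounded with all derivatives, and let the spectrum of $f$ lie in that of $\Delta_j$. If $(\partial_t+v\cdot\nabla+\Lambda^\alpha-\nu\Delta)f=g$, then
\[
\|f(t)\|_\infty\le e^{-c2^{\alpha j}t}\|f(0)\|_\infty+\int_0^te^{-c2^{\alpha j}(t-\tau)}\|g(\tau)\|_\infty\,{\rm d}\tau,\qquad c=c(\alpha)>0 .
\]
\end{lem}

\begin{proof}
Choose a real radial $\phi\in\mathcal S$ with mean zero such that $f=2^{2j}\phi(2^j\cdot)*f$. Then
\[
(\Lambda^\alpha-c2^{\alpha j})f(x)={\rm p.v.}\int\big(f(x)-f(x-y)\big)\Big(\frac{c_\alpha}{|y|^{2+\alpha}}+c2^{(2+\alpha)j}\phi(2^jy)\Big){\rm d}y .
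\]
For small $c$ the kernel is non-negative. The ordinary maximum principle then applies to $e^{c2^{\alpha j}t}f$.
\end{proof}

\section{Proof of Theorem \ref{uniq}}

By the Besov embeddings, it suffices to treat two cases.
\begin{itemize}
\item[(I)] $q=\infty$, $s>-1/2$ and $p\ge3$. If $\alpha\le1$, then moreover $p=\infty$ and $s=1-\alpha$.
\item[(II)] $q=2$ and $s=-1/2$. Here $s\ge s_p$ forces $\alpha\ge3/2$ and $p\ge4$.
\end{itemize}
(If $p<3$, we embed into the space with $p=3$, whose regularity is at least $s_3\ge-1/3$.) In both cases $u$ lies in the same space $X=X^s_{p,q}$ as $\theta$, and
\[
X\hookrightarrow B^{1-\alpha}_{\infty,\infty},\qquad X\hookrightarrow B^{-1/2}_{p,2}\hookrightarrow H^{-1/2}_\rho .
\]
In this section, a \emph{solution} is a mild solution that is a bounded map into $X$. By \eqref{conv}, a solution is Lipschitz in time with values in $H^{-4}_\rho$. It can be restarted at any time.

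Put $\sigma=(\alpha-1)/2$. Let $\kappa=\sigma$ if $\alpha>1$, and $\kappa=\alpha/2$ if $\alpha\le1$. For $J\ge0$ define
\[
T_J=2^{-\alpha J},\quad\mu_j=\min\{1,2^{\kappa(j-J)}\},\quad a_j(U)=2^{sj}\|U_j\|_p,\quad[U]_J=\|\{\mu_ja_j(U)\}\|_{\ell^q}.
\]
For $U\in X$ we have $[U]_J\to0$ as $J\to\infty$. We will often use
\begin{equation}\label{basic}
\|U_j\|_\infty\lesssim2^{(\alpha-1)j}a_j(U),\qquad\sum_{k\le l}2^{2\kappa(k-l)}\mu_k^{-1}\lesssim\mu_l^{-1}.
\end{equation}
Finally, let $h_V=\|V\|_\infty^{\alpha/(\alpha-1)}$ if $\alpha>1$, and $h_V=\|V\|_{W^{1,\infty}}$ if $\alpha\le1$.

\subsection{Regular solutions}

\begin{lem}\label{reg}
There are $\eps_0\in(0,1)$ and $C_0\ge1$ with the following property. If $U^0\in X$ is admissible and $[U^0]_J\le\eps\le\eps_0$, there is a solution $\bar U$ on $[0,T_J]$ with datum $U^0$ such that
\[
[\bar U(t)]_J\le C_0\eps,\qquad h_{\bar U}(t)\le C_0\eps/t .
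\]
It is bounded in $W^{1,\infty}$ on $[\tau,T_J]$ for each $\tau>0$. In case (II), also $h_{\bar U}\in L^1(0,T_J)$ and $\bar U\in C([0,T_J];H^{-1/2}_\rho)$.
\end{lem}

\begin{proof}
Let $\omega_j(t)=(1+2^{\alpha j}t)^{-2}$, and define
\[
c_j(U)=\sup_{0\le t\le T_J}\mu_j\,\omega_j(t)^{-1}a_j(U(t)),\qquad\|U\|_Y=\|\{c_j(U)\}\|_{\ell^q}.
\]
With $a_j=a_j(U)$ and $b_j=a_j(V)$, set
\[
Q_j(U,V)=\sum_{|l-j|\le2}\sum_{k\le l}2^{2\kappa(k-l)}(a_kb_l+b_ka_l)+\sum_{l\ge j-2}\ \sum_{l-2\le k\le l}(a_kb_l+b_ka_l).
\]
By \eqref{basic},
\[
Q_j(U,V)(\tau)\lesssim\mu_j^{-2}\sum_{l\ge j-2}\omega_l(\tau)\big(\|U\|_Yc_l(V)+\|V\|_Yc_l(U)\big).
\]
Let $l\ge j-2$ and $t\le T_J$. Splitting at $t/2$ shows that $\int_0^t2^{\alpha j}e^{-c2^{\alpha j}(t-\tau)}\omega_l(\tau)\,{\rm d}\tau$ is bounded both by $C2^{\alpha(j-l)}\omega_j(t)$ and by $C\min\{1,2^{\alpha(j-J)}\}\omega_j(t)$. Since $\kappa\le\alpha/2$, it is at most $C2^{\alpha(j-l)/2}\mu_j\omega_j(t)$. Young's inequality gives
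\begin{equation}\label{bil}
\Big\|\Big\{\sup_{t\le T_J}\frac{\mu_j}{\omega_j(t)}\int_0^t2^{\alpha j}e^{-c2^{\alpha j}(t-\tau)}Q_j(U,V)\,{\rm d}\tau\Big\}\Big\|_{\ell^q}\lesssim\|U\|_Y\|V\|_Y .
\end{equation}

Suppose that $\alpha>1$. We apply \eqref{block} with $r'=p$, taking $(r_1,r_2)=(\infty,p)$ for $k\le l-3$ and $(r_1,r_2)=(p,p)$ otherwise. Since $s\ge s_p$ and $2s+1\ge0$, we obtain
\[
2^{(s+1)j}\|\Delta_jF(U,V)\|_p\lesssim2^{\alpha j}Q_j(U,V).
\]
By \eqref{bil}, the Duhamel operator is bounded from $Y\times Y$ to $Y$. Also $\|e^{-t\Lambda^\alpha}U^0\|_Y\lesssim\eps$. The contraction principle yields a mild solution with $\|\bar U\|_Y\lesssim\eps$.

Suppose that $\alpha\le1$. We replace $\Lambda^\alpha$ by $\Lambda^\alpha-n^{-1}\Delta$ and $U^0$ by $S_nU^0$. We have $\|e^{t\Delta/n}\cD G\|_\infty\lesssim(t/n)^{-1/2}\|G\|_\infty$. Hence this problem has an admissible solution $U$, bounded with all derivatives, which continues as long as $\|U\|_\infty$ stays bounded. For $j\ge1$,
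\[
(\partial_t+S_ju\cdot\nabla+\Lambda^\alpha-n^{-1}\Delta)\theta_j=R_j:=S_ju\cdot\nabla\theta_j-\Delta_j\nabla\cdot F(U,U).
\]
With $S_i=0$ for $i<0$, we have
\begin{align*}
-R_j={}&\sum_{|l-j|\le2}\Big([\Delta_j,S_{l-3}u]\cdot\nabla\theta_l+(S_{l-3}-S_j)u\cdot\nabla\Delta_j\theta_l+\Delta_j(u_l\cdot\nabla S_{l-3}\theta)\Big)\\
&+\sum_{|k-l|\le2}\Delta_j\nabla\cdot F(U_k,U_l).
\end{align*}
The first line is bounded in $L^\infty$ by $C\sum_{|l-j|\le2}\sum_{k\le l}2^k\|U_k\|_\infty\|U_l\|_\infty$. For the second line we use \eqref{block}. This gives $2^{sj}\|R_j\|_\infty\lesssim2^{\alpha j}Q_j(U,U)$. Likewise $\|\Delta_0F(U,U)\|_\infty\lesssim Q_0(U,U)$.

Let $y(t)$ be the $Y$ norm of $U$ restricted to $[0,t]$. Lemma \ref{max} and \eqref{bil} give $y\le C\eps+Cy^2$. By continuity, $y\lesssim\eps$ for small $\eps_0$, so $U$ exists on $[0,T_J]$. Each block of $U$ is Lipschitz in $(t,x)$, uniformly in $n$. Along a subsequence the blocks converge locally uniformly, and \eqref{term} gives dominated convergence in \eqref{flux}. The limit is a mild solution with $\|\bar U\|_Y\lesssim\eps$.

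In both cases $[\bar U(t)]_J\le\|\bar U\|_Y$ and
\[
\|\bar U_j(t)\|_\infty\lesssim2^{(\alpha-1)j}\mu_j^{-1}\omega_j(t)c_j(\bar U).
\]
Summing in $j$ gives the bound on $h_{\bar U}$ and the Lipschitz bound. The factor $\omega_j$ also ensures that $\bar U(t)\in X$ for $t>0$.

In case (II), let $r=\alpha/(\alpha-1)\ge2$. Then $t^{1/r}\|\bar U(t)\|_\infty\le C_J\sum_j(2^{\alpha j}t)^{1/r}\omega_j(t)c_j(\bar U)$. The $L^r({\rm d}t/t)$ norm of this sum is at most $C\|\{c_j\}\|_{\ell^r}\le C\|\{c_j\}\|_{\ell^2}$, so $h_{\bar U}\in L^1$. Continuity in $H^{-1/2}_\rho$ follows from that of each block and from $\{c_j\}\in\ell^2$.
\end{proof}

\subsection{The energy inequality}

Let $P=(1-\Delta)^{-1/4}$. For an admissible pair $Z=(\theta,u)$ put
\[
E(Z)=\|\rho P\theta\|_2^2+\|\rho\Delta_0u\|_2^2\simeq\|Z\|_{(-1/2)}^2 .
\]

\begin{lem}\label{energy}
Let $U$ be a solution on $[t_1,t_2]$. Let $V$ be either zero or a solution from Lemma \ref{reg}, with $0<t_1<t_2\le T_J$ in the latter case. If $\alpha>1$, assume that $U\in L^2(t_1,t_2;H^\sigma_\rho)$. Put $W=U-V$ and $m=\sup_t\|W\|_{B^{1-\alpha}_{\infty,\infty}}$. Then
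\[
E(W(t_2))+c\int_{t_1}^{t_2}\|W\|_{(\sigma)}^2\,{\rm d}t\le E(W(t_1))+C\int_{t_1}^{t_2}(1+m^2+h_V)E(W)\,{\rm d}t .
\]
\end{lem}

\begin{proof}
We write $Z=(\theta,u):=S_nW$ and $V'=(\vartheta,v):=S_nV$. Then $\partial_tZ+\Lambda^\alpha Z+\cD G=0$, where
\[
G=F(Z,Z)+2F(V',Z)+r_n,\qquad r_n=S_nF(U+V,W)-F(S_n(U+V),S_nW).
\]

\emph{Step 1: the linear part.} Differentiating $E(Z)$, we get
\[
\frac12\frac{{\rm d}}{{\rm d}t}E(Z)+\langle\rho\Lambda^\alpha P\theta,\rho P\theta\rangle+\langle\rho\Lambda^\alpha u_0,\rho u_0\rangle=\langle G,\cT Z\rangle,
\]
where $u_0=\Delta_0u$ and $\cT Z=\nabla P\rho^2P\theta-(\Delta_0\cR\nabla\cdot)^*(\rho^2u_0)$. By Lemma \ref{weight}, $\Lambda^\alpha-(1-\Delta)^{\alpha/2}$ is bounded on $L^2_\rho$, and $[(1-\Delta)^{\alpha/2},\rho]$ has order $\alpha-1\le\alpha/2$. Hence
\begin{equation}\label{gard}
\frac12\frac{{\rm d}}{{\rm d}t}E(Z)+c\|Z\|_{(\sigma)}^2\le CE(Z)+\langle G,\cT Z\rangle .
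\end{equation}
At high frequencies $\nabla\Lambda^{-1}\theta=-u^\perp$. Commuting $\rho^2$ with $\nabla P$, we therefore have
\begin{equation}\label{test}
\cT Z=-\rho^2u^\perp+\cK Z,\qquad\|\cK Z\|_{H^{a+1}_{1/\rho}}\le C_a\|Z\|_{(a)}\quad(a\in\R).
\end{equation}
In particular, $\cT$ maps $H^a_\rho$ to $H^a_{1/\rho}$ for every $a$.

\emph{Step 2: the cubic term.} Since $F(Z,Z)\cdot u^\perp=\theta\,u\cdot u^\perp=0$, only $\cK Z$ contributes. By \eqref{block},
\[
\|\rho\Delta_jF(Z,Z)\|_2\lesssim\sum_{l\ge j-2}2^{j-l}\|\rho Z_l\|_2\sum_{k\le l}\|Z_k\|_\infty .
\]
The inner sum is $O(m2^{2\sigma l})$ if $\alpha>1$, and $O(m(1+l))$ if $\alpha\le1$. Thus
\begin{equation}\label{cubic}
\|F(Z,Z)\|_{(-\sigma)}\lesssim m\|Z\|_{(\sigma)}\ \ (\alpha>1),\qquad
\|F(Z,Z)\|_{(-1-\sigma)}\lesssim m\|Z\|_{(-1/2)}\ \ (\alpha\le1).
\end{equation}
As $\sigma-1\le-1/2$, both cases give
\[
|\langle F(Z,Z),\cT Z\rangle|\lesssim mE(Z)^{1/2}\|Z\|_{(\sigma)}.
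\]

\emph{Step 3: the term containing $V$.} If $\alpha>1$, interpolation gives
\[
|\langle F(V',Z),\cT Z\rangle|\lesssim\|V\|_\infty\|\rho Z\|_2^2\lesssim\big(h_VE(Z)\big)^{1-1/\alpha}\|Z\|_{(\sigma)}^{2/\alpha}.
\]
Let $\alpha\le1$. Multiplication by a Lipschitz function is bounded on $H^{-1/2}_\rho$, so $|\langle F(V',Z),\cK Z\rangle|\lesssim h_VE(Z)$. Moreover $-2F(V',Z)\cdot u^\perp=v^\perp\cdot F(Z,Z)$. Put $d_l=2^{-l/2}\|\rho Z_l\|_2$. We use Lemma \ref{prod}(2) with $r=1$ and integrate by parts (for $k,l\le2$ the estimate is immediate):
\[
\Big|\int\rho^2v^\perp\cdot F(Z,Z)\,{\rm d}x\Big|\lesssim h_V\sum_{k,l}2^{-|k-l|/2}d_kd_l\lesssim h_VE(Z).
\]

\emph{Step 4: the remainder.} We claim that $\int_{t_1}^{t_2}\langle r_n,\cT S_nW\rangle\,{\rm d}t\to0$ as $n\to\infty$.

Let $\alpha>1$, and fix a time at which $W\in H^\sigma_\rho$. By \eqref{conv}, $r_n\to0$ in $H^{-3}_\rho$. By \eqref{cubic} and weak lower semicontinuity, $\|r_n\|_{(-\sigma)}\lesssim(m+\|V\|_\infty)\|W\|_{(\sigma)}$. So $r_n\to0$ weakly in $H^{-\sigma}_\rho$, while $\cT S_nW$ converges strongly in $H^\sigma_{1/\rho}$. The claim follows by dominated convergence.

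For $\alpha\le1$ we adapt the commutator argument of \cite{CET}. Write $f=U+V$ and $g=W$. Consider the contribution to $r_n$ of a pair $(f_k,g_l)$ with $k\le l$; the other pairs are symmetric. It vanishes if $l\le n-2$. There remain two possibilities.
\begin{itemize}
\item If $k\le l-3$, it vanishes unless $n-1\le l\le n+2$. In that range it consists of commutators $[S_n,f_k]g_l$. These have spectrum in $|\xi|\simeq2^n$ and size $O(2^{k-n}\|f_k\|_\infty\|g_l\|_\infty)$.
\item If $k\ge l-2$, Lemma \ref{prod}(2) shows that it is the divergence of a tensor with spectrum in $|\xi|\lesssim2^n$ and size $O(2^{-l}\|f_k\|_\infty\|g_l\|_\infty)$.
\end{itemize}
Therefore
\[
\|r_n\|_{B^0_{\infty,1}}\lesssim\big(\|f\|_{B^0_{\infty,\infty}}+\|g\|_{B^0_{\infty,\infty}}\big)\sum_{l\ge n-1}2^{n-l}\big(\|f_l\|_\infty+\|g_l\|_\infty\big).
\]
This is uniformly bounded. It tends to zero at each time, because $f(t),g(t)\in X$. On the other hand, \eqref{test} gives $\|\rho^{-1}\Delta_j\cT Z_k\|_2\lesssim2^{-|j-k|}\|\rho Z_k\|_2$. Since $\rho\in L^2$, it follows that $\|\cT S_nW\|_{B^0_{1,\infty}}\lesssim m$. This proves the claim.

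Finally, we insert Steps 2 and 3 into \eqref{gard}, apply Young's inequality, and integrate in time. At every time $S_nW\to W$ in $H^{-1/2}_\rho$. Letting $n\to\infty$, with Fatou's lemma for the dissipation, proves the lemma.
\end{proof}

\begin{lem}\label{ws}
There is $\eps_1\in(0,\eps_0]$ with the following property. Let $U$ be a solution on $[0,T']$, where $T'\le T_J$ and $[U(0)]_J\le\eps_1$. If $\alpha>1$, assume that $U\in L^2(0,T';H^\sigma_\rho)$. Then $U$ equals the solution $\bar U$ of Lemma \ref{reg} on $[0,T']$.
\end{lem}

\begin{proof}
Let $W=U-\bar U$. Lemma \ref{energy} and Gronwall's inequality give, for $0<t_1<t\le T'$,
\begin{equation}\label{gron}
E(W(t))\le e^{C(1+m^2)}E(W(t_1))\exp\Big(C\int_{t_1}^th_{\bar U}\,{\rm d}\tau\Big).
\end{equation}

In case (I), the last factor is at most $t_1^{-CC_0\eps_1}$. Moreover $\|W(t_1)\|_{(-4)}=O(t_1)$, and $W$ is bounded in $H^{s'}_\rho$ for any $s'\in(-1/2,s)$. By interpolation, $E(W(t_1))=O(t_1^\gamma)$, where $\gamma>0$ depends only on $s$. We choose $\eps_1$ with $CC_0\eps_1<\gamma$ and let $t_1\to0$.

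In case (II), the last factor in \eqref{gron} is bounded. Lemma \ref{energy} with $V=0$ gives $\limsup_{t\to0}E(U(t))\le E(U(0))$. As $U$ is weakly continuous in $H^{-1/2}_\rho$, it is strongly continuous at $t=0$. So is $\bar U$. Hence $E(W(t_1))\to0$, and again $W=0$.
\end{proof}

\subsection{Case $0<\alpha\le1$}\label{easy}

Let $U$ and $U'$ be solutions with the same datum. By continuity in $H^{-4}_\rho$, there is a largest $t_*$ such that they agree on $[0,t_*]$. Suppose that $t_*<T$. Since $U(t_*)\in X$, we have $[U(t_*)]_J\le\eps_1$ for some $J$. By Lemma \ref{ws}, both solutions equal the same regular solution for a short time after $t_*$. This is a contradiction.

\subsection{Case $1<\alpha\le2$}

The argument of Section \ref{easy} applies once we know that every solution lies in $L^2(0,T;H^\sigma_\rho)$. To prove this we need uniqueness for solutions that are small at high frequencies. As in \cite{Mo,IO}, we estimate the difference in a time-integrated norm.

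\begin{lem}\label{small}
There is $\eps_2>0$ with the following property. Let $U,U'$ be solutions on $[0,T']$, $T'\le T_J$, with the same datum. If $[U(t)]_J+[U'(t)]_J\le\eps_2$ for all $t$, then $U=U'$.
\end{lem}

\begin{proof}
Put $V=U+U'$, $W=U-U'$ and $d_l=2^{-l/2}\|\rho W_l\|_2$. We claim that
\begin{equation}\label{lin}
\big\|\{\mu_j2^{(1/2-\alpha)j}\|\rho\Delta_jF(V,W)\|_2\}\big\|_{\ell^2}\lesssim[V]_J\|W\|_{(-1/2)}.
\end{equation}
For the pairs $(V_k,W_l)$ with $|k-l|\ge3$, we put $V_k$ in $L^\infty$ and use \eqref{basic}. Their contribution to the $j$-th entry is at most $C[V]_J\sum_{l\le j+2}2^{(l-j)/2}d_l$. This satisfies the claimed bound by Young's inequality.

For $|k-l|\le2$, let $1/r=1/2+1/p$. Since $3/2-\alpha+2/p\le s+1/2$, estimate \eqref{block} bounds the contribution of $(V_k,W_l)$ by
\[
C2^{(s+1/2)(j-l)}\mu_ka_k(V)\,d_l,
\]
and this contribution vanishes for $j>l+4$. In case (I) we conclude by Young's inequality. The same bound handles the finitely many pairs with $k,l\le2$ in case (II).

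For the other pairs in case (II), we use the Sobolev embedding $L^r\hookrightarrow H^{-2/p}\hookrightarrow H^{3/2-\alpha}$, where $4/3\le r\le2$. The $\ell^2$ norm in $j$ of the contribution of a single pair is at most
\[
C\mu_k\|M_{kl}\|_{(3/2-\alpha)}\lesssim\mu_k\|\rho M_{kl}\|_r\lesssim\mu_ka_k(V)\,d_l .
\]
We sum over $|k-l|\le2$ by the Cauchy--Schwarz inequality. This is where $q=2$ is used. Thus \eqref{lin} holds.

Now $W=-\int_0^te^{-(t-\tau)\Lambda^\alpha}\cD F(V,W)\,{\rm d}\tau$, and $\int_0^{T_J}e^{-c2^{\alpha j}t}\,{\rm d}t\lesssim\mu_j2^{-\alpha j}$. Young's inequality in time and \eqref{lin} give
\[
\|W\|_{L^2(0,T';H^{-1/2}_\rho)}\le C\eps_2\|W\|_{L^2(0,T';H^{-1/2}_\rho)}<\infty .
\]
Hence $W=0$ if $\eps_2$ is small.
\end{proof}

Let $U$ be a solution on $[0,T]$. Since $E(U)$ is bounded, Lemma \ref{energy} with $V=0$ shows that, for every $(a,b)\subset(0,T)$,
\begin{equation}\label{upto}
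U\in L^2_{\rm loc}(a,b;H^\sigma_\rho)\quad\Longrightarrow\quad U\in L^2(a,b;H^\sigma_\rho).
\end{equation}
Let $\Sigma$ be the set of $t\in(0,T)$ such that $\int\|U\|_{(\sigma)}^2\,{\rm d}\tau=\infty$ on every neighborhood of $t$. It is closed in $(0,T)$. By \eqref{upto}, it suffices to show that $\Sigma$ is empty. Suppose that it is not.

Let $\eps=\min\{\eps_1,\eps_2/(2C_0)\}$ and $\Sigma_J=\{t\in\Sigma\mid[U(t)]_J\le\eps\}$. Each $\Sigma_J$ is closed in $\Sigma$ by Fatou's lemma. These sets cover $\Sigma$, because $U(t)\in X$ for every $t$. By Baire's theorem, there are $J$ and an interval $I=(a,b)\subset(0,T)$ of length less than $T_J$ such that
\[
\emptyset\ne I\cap\Sigma\subset\Sigma_J .
\]

Take any $t_0\in I\cap\Sigma$. We claim that
\begin{equation}\label{tail}
[U(t)]_J\le C_0\eps\qquad(t_0\le t<b).
\end{equation}
This is clear if $t\in\Sigma$. Otherwise, let $t_1=\max(\Sigma\cap[t_0,t])$. Then $[U(t_1)]_J\le\eps$, and $U\in L^2(t_1,t;H^\sigma_\rho)$ by \eqref{upto}. By Lemma \ref{ws}, $U$ agrees on $[t_1,t]$ with the regular solution issued from $U(t_1)$. So \eqref{tail} follows from Lemma \ref{reg}.

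By \eqref{tail} and Lemma \ref{small}, $U$ agrees on all of $[t_0,b)$ with the regular solution issued from $U(t_0)$. That solution is locally bounded in $W^{1,\infty}\hookrightarrow H^\sigma_\rho$ after its initial time. Hence $(t_0,b)\cap\Sigma=\emptyset$. Since $t_0\in I\cap\Sigma$ was arbitrary, $I\cap\Sigma$ consists of a single point $t_0$. Applying \eqref{upto} on $(a,t_0)$ and on $(t_0,b)$ gives $U\in L^2(I;H^\sigma_\rho)$. This contradicts $t_0\in\Sigma$, and Theorem \ref{uniq} is proved. \qed

\section{Proof of Theorem \ref{non}}

Let $\cZ$ be the Banach space of continuous maps $G:(0,T]\to H^{-3}_\rho$ with $t^{3/4}G(t)\to0$ as $t\to0$. Its norm is $\sup_tt^{3/4}\|G(t)\|_{(-3)}$, so $\cZ\hookrightarrow L^1(0,T;H^{-3}_\rho)$. Let $\cW$ be the space of finite sums of real functions $g(t)f(x)$, where $g\in C^\infty([0,T])$ vanishes near $0$ and $\widehat f\in C_c^\infty(\R^2\setminus\{0\})$. For $w\in\cW$ put
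\[
U[w]=e^{-t\Lambda^\alpha}U^0+(w,\cR w),\qquad F_{kl}[w]=F(U[w]_k,U[w]_l).
\]
We have $\|U[w]_l(t)\|_\infty\lesssim2^{(\alpha-1)l}e^{-c2^{\alpha l}t}$ for large $l$. By \eqref{term} with $p=\infty$, it follows that $\sum_{k,l}\|F_{kl}[w]\|_\cZ<\infty$. Indeed, the terms with $|k-l|\le2$ are $O(2^{(5\alpha/4-3)l})$, and those with $k\le l-3$ are $O(2^{k-2l})$. We may therefore define
\[
G[w]=\nabla\Delta^{-1}(\partial_t+\Lambda^\alpha)w+\sum_{k,l}F_{kl}[w]\in\cZ .
\]
Then
\begin{equation}\label{resid}
(\partial_t+\Lambda^\alpha)U[w]+\cD F(U[w],U[w])=\cD G[w].
\end{equation}

\begin{lem}\label{step}
Let $w\in\cW$, $\eta>0$ and $r>2$. There is $w'\in\cW$, with spectrum outside any prescribed ball, such that
\begin{gather*}
\sup_{1\le p\le\infty}\ \sup_t\|w'(t)\|_{B^{-1/2}_{p,r}}\le\eta,\qquad\|G[w+w']\|_\cZ\le\eta,\\
\sum_{k,l}\|F_{kl}[w+w']-F_{kl}[w]\|_\cZ\le2\|G[w]\|_\cZ+\eta .
\end{gather*}
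\end{lem}

\begin{proof}
Let $\e_1,\e_2$ be the standard basis, and put $\partial^{(i)}=\e_i^\perp\cdot\nabla$. Functions with Fourier transform in $C_c^\infty(\{\xi_1\xi_2\ne0\})$ are dense in $L^2$, and hence in $H^{-3}_\rho$. Each of them is a $\partial^{(i)}$ derivative of a function of the same kind. Using a partition of unity in time, we find $f_1,f_2\in\cW$ with $\|G[w]-\sum_i\e_i\partial^{(i)}f_i\|_\cZ<\eta/4$.

Let $g\in C^\infty([0,T])$ vanish near $0$ and equal $1$ on the time supports of $f_1$ and $f_2$. Let $\chi$ be real, with $\widehat\chi\in C_c^\infty$ and $\chi(0)=1$. Put
\[
A_i=Kg(t)\chi(x/R)+\frac{f_i}{2K},\qquad\text{so that}\qquad A_i^2=K^2g^2\chi(x/R)^2+\chi(x/R)f_i+\frac{f_i^2}{4K^2}.
\]
Taking first $K$ and then $R$ large makes $\nabla(A_i^2-f_i)$ uniformly as small as we wish. We fix them so that
\begin{equation}\label{amp}
\Big\|G[w]-\sum_i\e_i\partial^{(i)}(A_i^2)\Big\|_\cZ<\eta/4 .
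\end{equation}

Let $\lambda=\lambda_j=\frac7{10}2^j$, and define
\[
w^{i,j}=2\lambda^{1/2}A_i\cos(\lambda\e_i\cdot x),\qquad W^{i,j}=(w^{i,j},\cR w^{i,j}).
\]
For large $j$ we have $w^{i,j}\in\cW$, and its only non-zero dyadic block is the $j$-th. The symbol of $\cR$ is $\sqrt{-1}\,\Gamma$, where $\Gamma(\xi)=\xi^\perp/|\xi|$. The function $\Gamma$ is odd and homogeneous of degree $0$, and its differential at a unit vector $\e$ is $\zeta\mapsto-(\e^\perp\cdot\zeta)\e$. Hence, for $|\xi|,|\xi'|\le\ell\le\lambda/2$ and $\zeta=\xi+\xi'$,
\begin{equation}\label{taylor}
\lambda\big(\Gamma(\lambda\e+\xi)+\Gamma(-\lambda\e+\xi')\big)=-(\e^\perp\cdot\zeta)\,\e+O(|\zeta|\ell/\lambda).
\end{equation}
It follows that the low-frequency part of $w^{i,j}\cR w^{i,j}$ converges uniformly to $-\e_i\partial^{(i)}(A_i^2)$. The remaining part is $O(\lambda)$ in $L^\infty$ and has spectrum in $|\xi|\simeq\lambda$. Thus
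\begin{equation}\label{self}
F(W^{i,j},W^{i,j})\to-\e_i\partial^{(i)}(A_i^2)\quad\text{in }\cZ\qquad(j\to\infty).
\end{equation}

We take
\[
w'=N^{-1/2}\sum_{n=1}^N\big(w^{1,j_0+10n}+w^{2,j_0+10n+5}\big).
\]
Its norm in $B^{-1/2}_{p,r}$ is at most $CN^{1/r-1/2}\max_i\sup_t(\|A_i\|_1+\|A_i\|_\infty)$. As $r>2$, we can fix $N$ so that this is at most $\eta$.

Now let $j_0\to\infty$. Apart from the self-interactions \eqref{self}, all new terms tend to zero in $\cZ$, absolutely summably in $(k,l)$:
\begin{itemize}
\item By \eqref{term}, the interaction of two waves with indices $j<j'$ is $O(2^{-2j'})$.
\item On the time support of the waves, $\sum_k\|U[w]_k\|_{W^{3,\infty}}$ is bounded, while $\|W^{i,j}\|_{(-3)}=O(2^{-5j/2})$. So the interactions with $U[w]$ are $O(2^{-5j_0/2})$ in total.
\item The term $\nabla\Delta^{-1}(\partial_t+\Lambda^\alpha)w'$ is $O(2^{(\alpha-7/2)j_0})$.
\end{itemize}
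Hence $G[w+w']\to G[w]-\sum_i\e_i\partial^{(i)}(A_i^2)$. Also, the sum in the statement tends to $\sum_i\|\e_i\partial^{(i)}(A_i^2)\|_\cZ$, which is at most $2\|G[w]\|_\cZ+\eta/2$ by \eqref{amp}. A large $j_0$ proves the lemma.
\end{proof}

Start from any $w^{(0)}\in\cW$. Given $w^{(n-1)}$, apply Lemma \ref{step} with $\eta=2^{-n}$ and $r=2+1/n$. Place the spectrum of $w'$ outside a ball containing that of $w^{(n-1)}$, and set $w^{(n)}=w^{(n-1)}+w'$.

The sequence $w^{(n)}$ converges to some $w$ in $C([0,T];B^{-1/2}_{p,r})$, for all $p$ and all $r>2$. So does $\cR w^{(n)}$, since all the spectra avoid a fixed neighborhood of the origin. The families $\{F_{kl}[w^{(n)}]\}_{k,l}$ form a Cauchy sequence in $\ell^1(\cZ)$. Its limit is $\{F(U_k,U_l)\}_{k,l}$, where $U=e^{-t\Lambda^\alpha}U^0+(w,\cR w)$. Since $G[w^{(n)}]\to0$ in $\cZ$, the integral form of \eqref{resid} shows that $U$ is a mild solution.

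The corrections do not change $\widehat w$ on the spectrum of $w^{(0)}$. Hence the non-zero multiples of one non-zero element of $\cW$ lead to pairwise distinct solutions. \qed

\section{Proof of Theorem \ref{end}}

We work with real $2\pi$-periodic trigonometric polynomials. Each step of the iteration costs one time derivative, so we measure their coefficients in the Gevrey norms
\[
|g|_n=\sum_{k\ge0}\frac{(1+2^{-n})^k}{(k!)^2}\sup_{[0,T]}|g^{(k)}| .
\]
These norms are submultiplicative and non-increasing in $n$. They satisfy $|g'|_{n+1}\le C4^n|g|_n$, because $\sup_k(k+1)^2(1-2^{-n-2})^k\le C4^n$. In this section only, we write
\[
\|f\|_n=\sum_\xi|\widehat f(\xi)|_n,\qquad\|f\|_n^*=\sum_{\xi\ne0}|\xi|^{-2}|\widehat f(\xi)|_n .
\]
The norm $\|\cdot\|_n$ is again submultiplicative. The Fourier coefficient of $\nabla\cdot(\theta\cR\theta)$ at $\zeta$ is $\sum_{\xi+\eta=\zeta}b(\xi,\eta)\widehat\theta(\xi)\widehat\theta(\eta)$, where
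\begin{equation}\label{symb}
b(\xi,\eta)=-\tfrac12\zeta\cdot\big(\Gamma(\xi)+\Gamma(\eta)\big)=\frac{(\xi^\perp\cdot\eta)(|\xi|-|\eta|)}{2|\xi||\eta|}.
\end{equation}

Put $\beta=3-2\alpha\in(0,1/3)$, $\lambda_n=L^n$ and $\delta_n=B\lambda_n^{-\beta}$. Here $L$ is a large multiple of $5$, and $B$ is chosen large after $L$. Constants below do not depend on $L$, $B$ or $n$. We construct mean-zero polynomials $\theta^{(n)}$, with spectrum in $|\xi|\le2\lambda_n$, such that
\begin{equation}\label{ind}
\|\theta^{(n)}\|_n\le C_1B^{1/2}L^{\beta/2}\lambda_n^{\alpha-1},\qquad\|\cE^{(n)}\|_{n+1}^*\le\delta_n,
\end{equation}
where $\cE^{(n)}=(\partial_t+\Lambda^\alpha)\theta^{(n)}+\nabla\cdot(\theta^{(n)}\cR\theta^{(n)})$. We start from $\theta^{(0)}=g(t)\cos x_1$ with $|g|_0<\infty$. It satisfies \eqref{ind} for large $B$.

Assume \eqref{ind} at level $n$, and write $\lambda=\lambda_{n+1}$. Let $\e_1=(1,0)$, $\e_2=(3/5,4/5)$ and $\pi_i(\zeta)=(\e_i\cdot\zeta)(\e_i^\perp\cdot\zeta)$. The forms $\pi_1,\pi_2$ have no common zero other than the origin, so $\pi_1^2+\pi_2^2\ge c|\zeta|^4$. Define real mean-zero polynomials $f_i$ by
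\[
\widehat{f_i}=-\frac{\pi_i}{\pi_1^2+\pi_2^2}\,\widehat{\cE^{(n)}} .
\]
Then $\sum_i\pi_i\widehat{f_i}=-\widehat{\cE^{(n)}}$ and $\|f_i\|_{n+1}\le C_2\delta_n$.

Let $K^2=2C_2\delta_n$ and $d=\lceil\log_2L\rceil$. Let $P_d$ be the Taylor polynomial of degree $d$ of $\sqrt{1+z}$, and put $A_i=KP_d(f_i/K^2)$. Since $\|f_i/K^2\|_{n+1}\le1/2$,
\[
\|A_i\|_{n+1}\le2K,\qquad\|A_i^2-K^2-f_i\|_{n+1}\le C2^{-d}K^2\le C\delta_n/L .
\]
The spectrum of $A_i$ lies in $|\xi|\le\ell:=4d\lambda_n$, and $\ell\le\lambda/100$ for large $L$. We set
\[
w^{(n+1)}=2\lambda^{1/2}\sum_{i=1}^2A_i\cos(\lambda\e_i\cdot x),\qquad\theta^{(n+1)}=\theta^{(n)}+w^{(n+1)} .
\]
Then
\begin{equation}\label{wn}
\|w^{(n+1)}\|_{n+1}\le C_3\lambda^{1/2}\delta_n^{1/2}=C_3B^{1/2}L^{\beta/2}\lambda^{\alpha-1}.
\end{equation}
This gives the first bound in \eqref{ind} at level $n+1$, with $C_1=2C_3$, as soon as $L^{\alpha-1}\ge2$. The difference $\cE^{(n+1)}-\cE^{(n)}$ has four parts, which we estimate in $\|\cdot\|^*_{n+2}$.

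\emph{Opposite frequencies of the same wave.} Here \eqref{taylor} and \eqref{symb} give $2\lambda b=\pi_i(\zeta)+O(|\zeta|^2\ell/\lambda)$. So these terms contribute $\sum_i\pi_i\widehat{A_i^2}$, up to an error $C\delta_n\ell/\lambda$. Since $\pi_i(0)=0$, this sum cancels $\widehat{\cE^{(n)}}$, up to an error $C\delta_n/L$.

\emph{The other interactions of $w^{(n+1)}$ with itself.} Here $|\zeta|\ge\lambda/2$, and $|b|\le\ell$ by \eqref{symb}. These terms contribute at most $C\delta_n\ell/\lambda$.

\emph{Interactions of $\theta^{(n)}$ with $w^{(n+1)}$.} Here $|\zeta|\ge\lambda/2$ and $|b|\le\lambda$. By \eqref{ind} and \eqref{wn}, these terms contribute at most
\[
C\lambda^{-1}BL^\beta(\lambda_n\lambda)^{\alpha-1}=CL^{4-3\alpha}\delta_{n+1}.
\]

\emph{The linear term.} It contributes at most
\[
C\lambda^{-2}(4^n+\lambda^\alpha)\|w^{(n+1)}\|_{n+1}\le CB^{-1/2}L^{\beta/2}\delta_{n+1}.
\]

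Altogether,
\[
\|\cE^{(n+1)}\|^*_{n+2}\le C\big(L^{\beta-1}\log L+L^{4-3\alpha}+B^{-1/2}L^{\beta/2}\big)\delta_{n+1}.
\]
Since $\alpha>4/3$, the right side is at most $\delta_{n+1}$ if first $L$ and then $B$ are large. This closes the induction.

Each $w^{(n)}$ has spectrum in $\lambda_n/2\le|\xi|\le2\lambda_n$. By \eqref{wn}, the functions $w^{(n)}$, $\cR w^{(n)}$ and their first time derivatives are uniformly $O(\lambda_n^{\alpha-1})$. Hence $(\theta^{(n)},\cR\theta^{(n)})$ converges to an admissible pair $U$ that is Lipschitz from $[0,T]$ to $B^{1-\alpha}_{\infty,\infty}$. As $1-\alpha>-1/2$, the convergence holds in $C([0,T];B^{-1/2}_{\infty,2})$, so the fluxes converge by \eqref{conv}. The errors $(\cE^{(n)},\cR\cE^{(n)})$ are $O(\delta_n)$ in $H^{-4}_\rho$, uniformly in time. Therefore $U$ is a mild solution.

We run the construction twice, with the same $L$ and $B$. For $g=0$ we obtain a stationary solution. It is non-zero, because $A_i=K$ in the first step. Next, take $g=0$ on $[0,T/2]$ and $g(t)=\exp(-(t-T/2)^{-2})$ for $t>T/2$. This function is of Gevrey order $3/2$, so $|g|_0<\infty$. Every step of the construction is local in time, so the two solutions agree on $[0,T/2]$. They differ afterwards, because the coefficient of $\cos x_1$ in $\theta$ is $g(t)$. \qed

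\appendix
\section{The product of two dyadic blocks}\label{app}

We prove Lemma \ref{prod}. The spectrum of $F(U_k,V_l)$ lies in $|\xi|\le\frac83 2^l$. If $k\le l-3$, it lies in $\frac5{24}2^l\le|\xi|\le\frac32 2^l$. This gives (1). It also gives the first assertion of (2) for $k\le l-3$, with $M_{kl}=\nabla\Delta^{-1}F(U_k,V_l)$.

Let $l\ge3$ and $l-2\le k\le l$. On both blocks, $\cR$ acts as convolution with the same kernel $H(y)=2^{2l}H_*(2^ly)$, where $H_*\in\mathcal S$ is odd. Therefore
\begin{align*}
2F(U_k,V_l)(x)&=\int H(y)\big(\theta_k(x-y)\vartheta_l(x)-\theta_k(x)\vartheta_l(x+y)\big)\,{\rm d}y\\
&=-\nabla\cdot\int\!\!\int_0^1\big(H(y)\otimes y\big)\,\theta_k(x-y+\tau y)\,\vartheta_l(x+\tau y)\,{\rm d}\tau\,{\rm d}y .
\end{align*}
We have $\int|H(y)||y|\langle y\rangle^3\,{\rm d}y\lesssim2^{-l}$. The bound on $M_{kl}$ thus follows from the inequalities of Minkowski and H\"older. Lemma \ref{weight}(2) then gives \eqref{block} for $l\ge3$. For $l\le2$, only $j\le4$ occurs, and \eqref{block} is immediate.

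For (3), note that $\|\rho f\|_2\lesssim\|f\|_p$ for $p\ge2$. The first line of \eqref{term} follows from the location of the spectrum. The second follows from \eqref{block} with $r_1=r_2=r'=p$, since $1+2/p<3$. Finally, $\|U_k\|_\infty\lesssim2^{7k/6}\|U\|_{B^{-1/2}_{p,2}}$ for $p\ge3$, so the terms with $|k-l|\ge3$ are summable. The other terms are summed by the Cauchy--Schwarz inequality. This proves \eqref{conv}. \qed

\end{document}
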